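# A short counting proof of the generalized Assmus–Mattson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Ding and Xiong generalized the Assmus–Mattson theorem to the case where some weights of a linear code and of its dual are already known to support $t$-designs. We prove their theorem at full strength by one double count, applied at the smallest weight that fails to support a design. The only prerequisite is elementary linear algebra.

## 1. The theorem

Let $C\subseteq\mathbb F_q^n$ be a linear code with dual $C^\perp$, and let $d$ and $d^\perp$ be their minimum weights. A multiset of $k$-subsets of $\{1,\dots,n\}$, called blocks, is a *$t$-design* if every $t$-subset lies in the same number of blocks. The empty multiset is allowed. A design is *simple* if no block is repeated.

For $k\ge1$, let $\mathcal B_k(C)$ be the multiset of supports of the words of weight $k$ in $C$, taking one word from each class of $q-1$ nonzero scalar multiples. Let $w$ be the largest integer with $w\le n$ and
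$$w-\left\lceil \frac{w}{q-1}\right\rceil<d,$$
and define $w^\perp$ in the same way from $d^\perp$.

**Theorem** (Tang–Ding–Xiong [12, Theorem 5.4]). *Let $s,t$ be positive integers with $t<\min\{d,d^\perp\}$, and let $S$ be an $s$-subset of $\{d,\dots,n-t\}$. Suppose that*

1. *$\mathcal B_\ell(C)$ is a $t$-design for every $\ell\in\{d,\dots,n-t\}\setminus S$;*
2. *$\mathcal B_\ell(C^\perp)$ is a $t$-design for $1\le\ell\le s+t-1$.*

*Then $\mathcal B_k(C)$ and $\mathcal B_k(C^\perp)$ are $t$-designs for all $t\le k\le n$. The first is simple if $k\le w$, and the second is simple if $k\le w^\perp$.*

### Previous proofs

The classical theorem of Assmus and Mattson [1] is the case in which the designs in both hypotheses are empty. It has been reproved using:

- MacWilliams identities for coordinate partitions (Simonis [9]);
- harmonic weight enumerators (Bachoc [2], Tanabe [10]; see [3] for subcode supports);
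- the Terwilliger algebra (Tanaka [11]).

I know of two proofs of the generalized theorem. The one in [12] computes weight distributions of shortened and punctured codes, characterizes codes that support designs by those distributions, and applies the Pless power moments.

The other comes from earlier work of Morales and Tanaka [8], whose more general theorem is proved by the representation theory of the Terwilliger algebra. Their Theorem 3.1, with Supplements 3.2 and 3.3, gives the design assertions above when it is specialized to Hamming weights and applied first to $C$ and then to $C^\perp$.

### What is new

The contribution is a simpler proof. Every design assertion, for both codes and all weights, follows from the single Proposition below, which has a direct proof by counting. Section 3 identifies the steps of the earlier proofs that become unnecessary.

The ingredients are classical. Count (A) below is the standard fact about intersection numbers of designs. Count (B) underlies the combinatorial proof of the MacWilliams identities [6], and equation (1) is a form of those identities for a shortened code. Annihilating weights by a polynomial is an idea of Delsarte [4], and induction on the weight appears in the textbook proof of the classical theorem [5, §8.4]. No result from these sources is assumed.

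## 2. The proof

Fix $t$ with $1\le t<\min\{d,d^\perp\}$. The letter $T$ always denotes a $t$-set of coordinates, and *constant* means independent of $T$.

Call $k\in\{0,\dots,n\}$ a **good** weight for a code if the number of its words of weight $k$ whose support contains $T$ is constant. Otherwise call $k$ **bad**. Thus $k\ge1$ is good exactly when $\mathcal B_k$ is a $t$-design. Every $k$ below the minimum weight is good, because the number in question is $0$. In particular, bad weights exceed $t$.

### Two standard counts

**(A)** *If $k$ is good for $D\in\{C,C^\perp\}$, then for every real function $f$ on $\{0,\dots,t\}$ the sum*
$$\sum_{c\in D,\ \operatorname{wt}c=k} f(|T\cap\operatorname{supp}c|)$$
*is constant.*

*Proof.* If $k<t$, only the zero word can occur. Let $k\ge t$, and let each $t$-set lie in $\lambda$ of the supports. Given an $i$-set with $i\le t$, count the $t$-sets lying between it and a support. This shows that it lies in exactly $\lambda_i=\lambda\binom{n-i}{t-i}/\binom{k-i}{t-i}$ supports. So for $f(x)=\binom xi$ the sum equals $\binom ti\lambda_i$. These $t+1$ functions span all functions on $\{0,\dots,t\}$. ∎

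**(B)** *For every set $X$ of coordinates,*
$$\#\{c\in C: c|_X=0\}=|C|\,q^{-|X|}\,\#\{u\in C^\perp:\operatorname{supp}u\subseteq X\}.$$

*Proof.* Let $V\subseteq\mathbb F_q^X$ be the image of $C$ under restriction to $X$. The left side is $|C|/|V|$. The words $u$ on the right are the words of $V^\perp$ extended by zeros, so there are $q^{|X|}/|V|$ of them. ∎

### The double count

**Proposition.** *If $C^\perp$ has a bad weight, and $k$ is the smallest one, then $C$ has more than $k-t$ bad weights in $\{0,\dots,n-t\}$.*

*Proof.* Suppose not. Then some real polynomial $p$ of degree exactly $k-t$ vanishes at all bad weights of $C$ in $\{0,\dots,n-t\}$. Since $\binom{n-t-x}{j-t}$ has degree $j-t$ in $x$, we can write
$$p(x)=\sum_{j=t}^{k}a_j\binom{n-t-x}{j-t},\qquad a_k\ne0 .$$
Put $a_j=0$ for $j>k$. A word $c$ that vanishes on $T$ vanishes on exactly $\binom{n-t-\operatorname{wt}c}{j-t}$ of the $j$-sets $X\supseteq T$. Using this and then (B), we get
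$$
\sum_{\substack{c\in C\\ c|_T=0}}p(\operatorname{wt}c)
=\sum_{X\supseteq T}a_{|X|}\,\#\{c\in C:c|_X=0\}
=|C|\sum_{u\in C^\perp}\ \sum_{X\supseteq T\cup\operatorname{supp}u}\frac{a_{|X|}}{q^{|X|}}. \tag{1}
$$

The left side is constant. Indeed, weights above $n-t$ do not occur in it, the other bad weights are roots of $p$, and each good weight contributes a constant by (A).

On the right side, the inner sum depends only on
$$|T\cup\operatorname{supp}u|=t+\operatorname{wt}u-|T\cap\operatorname{supp}u|.$$
All weights below $k$ are good for $C^\perp$, so by (A) they contribute a constant. Now let $\operatorname{wt}u\ge k$. Since $a_j=0$ for $j>k$, the inner sum is zero unless $\operatorname{wt}u=k$ and $T\subseteq\operatorname{supp}u$. In that case it equals $a_kq^{-k}\neq0$.

Therefore the number of words $u\in C^\perp$ of weight $k$ with $T\subseteq\operatorname{supp}u$ is constant. So $k$ is good for $C^\perp$, a contradiction. ∎

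### Proof of the Theorem

By hypothesis 1, $C$ has at most $s$ bad weights in $\{0,\dots,n-t\}$. If $C^\perp$ had a bad weight, the smallest would satisfy $k-t\ge s$ by hypothesis 2. This contradicts the Proposition, so $C^\perp$ has no bad weight.

If $C$ had a bad weight, the Proposition with $C$ and $C^\perp$ exchanged would give $C^\perp$ a bad weight. So $C$ has none either. This proves all the design assertions.

Simplicity follows from the usual pigeonhole argument. Let $c,c'\in C$ have the same support, of size $k$ with $1\le k\le w$. Among the $k$ ratios $c_i/c'_i$ on this support, some value $\alpha\in\mathbb F_q^*$ occurs at least $\lceil k/(q-1)\rceil$ times. The function $k-\lceil k/(q-1)\rceil$ is nondecreasing on the integers, so
$$\operatorname{wt}(c-\alpha c')\le k-\left\lceil\frac{k}{q-1}\right\rceil\le w-\left\lceil\frac{w}{q-1}\right\rceil<d .$$
Hence $c=\alpha c'$, and $\mathcal B_k(C)$ has no repeated block. The same argument applies to $C^\perp$. ∎

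## 3. Comparison with the earlier proofs

The proof in [12] rests on nine auxiliary results of that paper: Lemma 3.1, Theorem 3.3, Lemmas 4.1–4.3, Theorem 4.4 and Lemmas 5.1–5.3. It also quotes the Pless power moments, the unique solvability of the moment equations, the duality between shortening and puncturing, the intersection numbers of designs, and the simplicity criterion.

The proof in [8] uses the structure of the irreducible modules of the Terwilliger algebra of the Hamming scheme. The harmonic proofs, even of the classical theorem, need a characterization of designs by harmonic functions and a harmonic MacWilliams identity.

Section 2 proves everything it uses beyond linear algebra. It is shorter because three tasks no longer arise.

1. **No weight distribution is determined.** In [12], the unknown coefficients of a shortened code are recovered from a linear system, which must be known to be nonsingular. Here $p$ removes those coefficients from the equation, and all we need is $a_k\ne0$.

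2. **The argument is not repeated for smaller strengths.** Words of weight greater than $n-t$ disappear when a code is shortened on $t$ coordinates. The proof in [12] therefore runs for every $t'\le t$, passes to complementary designs, and uses a separate lemma for large blocks. The criterion in [8] likewise has a condition for each $r\le t$. Here a design is always read off from the right side of (1), which counts supports *containing* $T$. This works in the same way for every weight up to $n$, and it is the reason for treating $C^\perp$ first.

3. **No separate duality theorem is needed.** A code supports $t$-designs at all weights if and only if its dual does. This is part of [12, Theorem 4.4]; see [7, p. 165] for binary codes. Here it is the special case of the Proposition in which one code has no bad weight.

## 4. Remarks

**The classical theorem.** Suppose $C$ has at most $d^\perp-t$ nonzero weights that are at most $n-t$. Every bad weight of $C^\perp$ is at least $d^\perp$, so the Proposition shows that $C^\perp$ has none, and then that $C$ has none. Thus Section 2 proves the classical Assmus–Mattson theorem as well.

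**Sharpness.** Let $C$ be the binary code spanned by $11000$ and $00111$, and let $t=1$. Then $d=d^\perp=2$, and the bad weights of $C$ are $2$ and $3$. The words of weight $2$ in $C^\perp$ have supports $\{1,2\},\{3,4\},\{3,5\},\{4,5\}$, so the smallest bad weight of $C^\perp$ is $k=2$. Hence $C$ has exactly $k-t+1$ bad weights, and the bound in the Proposition is attained. Taking $S=\{2,3\}$ shows that $s+t-1$ in hypothesis 2 cannot be lowered to $s+t-2$.

**Additive codes.** Let $G$ be an abelian group of order $q$, let $C$ be a subgroup of $G^n$, and let $C^\perp\le\widehat G^{\,n}$ be its annihilator. Then $C^{\perp\perp}=C$, and a subgroup $V\le G^X$ has an annihilator of order $q^{|X|}/|V|$. So (B) holds for both codes, and the proof of the design assertions goes through unchanged, with one block for each codeword. This setting is also covered by [8].
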